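# A short proof of the compactness theorem for composition operators on holomorphic Lipschitz functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimant, García-Lirola, Guerrero-Viu and Procházka proved a compactness theorem for composition operators on holomorphic Lipschitz functions on the ball of a Banach space. We give an elementary, self-contained proof of a slightly stronger statement. The hard step is to find a copy of $\ell_\infty$ on which the operator is bounded below. We write this copy down explicitly and verify it with the Schwarz lemma and a geometric series. We also give short proofs of their theorems on homomorphisms, isomorphisms and iterates, the first two under weaker hypotheses.

## 1. Introduction

Let $X,Y$ be nonzero complex Banach spaces with open unit balls $B_X,B_Y$. Write $L(f)$ for the Lipschitz constant of $f$. Let $\mathcal{HL}_0(B_X)$ be the Banach space of holomorphic Lipschitz functions $f:B_X\to\mathbb C$ with $f(0)=0$, normed by $L$.

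A *symbol* is a holomorphic Lipschitz map $\phi:B_Y\to B_X$ with $\phi(0)=0$. We extend it by continuity to $\overline B_Y$. The rule $f\mapsto f\circ\phi$ defines operators
$$C_\phi:\mathcal{HL}_0(B_X)\to\mathcal{HL}_0(B_Y),\qquad C_\phi^\infty:H^\infty(B_X)\to H^\infty(B_Y).$$
An operator *fixes a copy of $\ell_\infty$* if it is bounded below on a subspace isomorphic to $\ell_\infty$.

**Theorem 1.** *Let $\phi$ be a symbol and $K=\overline{\phi(B_Y)}$. Consider the statements:*

1. *$C_\phi$ is compact.*
2. *$C_\phi$ fixes no copy of $\ell_\infty$, and $K$ is compact.*
3. *$\|\phi(y)\|<\|y\|$ for all $y\in\overline B_Y\setminus\{0\}$, and $K$ is compact.*
4. *$C_\phi^\infty$ is compact.*

*Then $(1)\Rightarrow(2)\Rightarrow(4)\Rightarrow(3)$. If $\dim Y<\infty$, then $(3)\Rightarrow(4)$. If $\dim X<\infty$, then $(4)\Rightarrow(1)$.*

This contains the main compactness theorem of Dimant, García-Lirola, Guerrero-Viu and Procházka [6, Theorem 4.11]. There, $(2)\Rightarrow(4)$ is obtained only for $\dim Y<\infty$.

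### Previous results and proofs

For $X=Y=\mathbb C$, Shapiro [9] showed that $C_\phi$ is compact exactly when $\|\phi\|_\infty<1$. Aron, Galindo and Lindström [2] showed that (4) is equivalent to
$$K\text{ is a compact subset of }B_X.\tag{$*$}$$

The proof in [6] reduces to the disc and bounds an angular derivative from below by the Denjoy–Wolff and Julia–Wolff–Carathéodory theorems. Following Bonet, Domański and Lindström [4], it then extracts an $H^\infty$-interpolating sequence and uses the existence of interpolating functions $h_k$ with $\sum|h_k|$ bounded. Rotations need a separate argument. The implication $(4)\Rightarrow(1)$ passes through vector-valued $H^\infty$ spaces, their preduals and tensor products of operators.

Bayart, Lemay and Petitjean [3] work with the preadjoint of $C_\phi$ and characterize compactness for all $X,Y$ (Corollary 4 below). They obtain the lower bound for the derivative from the Schwarz lemma and the mean value theorem [3, Lemma 2.1]. They also show that compactness and weak compactness coincide when $\dim X<\infty$. This is deduced from a theorem on $\ell_1$-valued symbols, proved by the Bessaga–Pełczyński gliding hump principle and an analysis of sequences of molecules.

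### What is new

The main contribution is the proof of Lemma 2. It tests the Lipschitz norm on chords ending at a boundary point, using the explicit functions
$$F_a(w)=\sum_k a_kt_k\Big(\frac{w}{w+t_k}\Big)^2,\qquad a\in\ell_\infty .$$
It never differentiates the symbol. It needs no interpolation theorem, selection principle, predual or case distinction. The rest of Theorem 1, including the equivalence from [2], then follows from the theorems of Arzelà–Ascoli and Schauder. Using the Schwarz lemma at the boundary and summing bumps at lacunary scales are both classical devices. The point is that these two suffice.

Section 4 is independent of Sections 2 and 3. It proves the other principal results of [6]. In the characterization of composition operators, the bounded approximation property is weakened to the approximation property. In the description of the invertible ones, it is removed. To my knowledge these two improvements are new.

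No result of [2], [3] or [6] is used in any proof.

### Standard facts

Let $g$ be a bounded holomorphic map from a unit ball into a Banach space. The mean value inequality gives $L(g)=\sup_x\|dg(x)\|$. We also use the following two facts, which come from the one-variable case by restricting to complex lines and applying functionals.

- **Schwarz lemma.** If $g(0)=0$, then $\|g(x)\|\le\|g\|_\infty\|x\|$.
- **Cauchy estimate.** For $r<1$, the map $g$ is Lipschitz on $\{\|x\|\le r\}$ with constant at most $\|g\|_\infty/(1-r)$.

## 2. An explicit copy of $\ell_\infty$

**Lemma 2.** *If $\overline{\phi(B_Y)}$ contains a vector of norm one, then $C_\phi$ fixes a copy of $\ell_\infty$.*

*Proof.* Choose $x^*\in X^*$ of norm one and $y_n\in B_Y$ with $x^*(\phi(y_n))\to1$. Put $u=1-x^*\circ\phi$. Then $u(y_n)\to0$, and the Schwarz lemma gives $\operatorname{Re}u(y)\ge1-\|y\|$.

*The scales.* Note that $L(\phi)\ge\|\phi\|_\infty=1$. For $k\ge1$ put $s_k=(17L(\phi))^{-k}$. Let $w_k$ be a cluster point of the bounded sequence $\big(u((1-s_k)y_n)\big)_n$, and put $t_k=|w_k|$. Then $t_k\ge\operatorname{Re}w_k\ge s_k$.

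The points $y_n$ and $(1-s_k)y_n$ are at distance at most $s_k$. So every Lipschitz function $F$ on $\{\operatorname{Re}w\ge0\}$ with $F(0)=0$ satisfies, in the limit,
$$|F(w_k)|\le s_k\,L(F\circ u).\tag{A}$$
Taking $F(w)=w$ gives $t_{k+1}\le s_{k+1}L(\phi)=s_k/17\le t_k/17$.

*The functions.* For $\operatorname{Re}w>0$ put
$$h_k(w)=\frac{t_kw}{(w+t_k)^2}.$$
Since $\max(|w|,t_k)\le|w+t_k|\le|w|+t_k$, we have
$$|h_k(w)|\le\min\Big(\frac{t_k}{|w|},\frac{|w|}{t_k}\Big),\qquad |h_k(w_k)|\ge\frac14 .$$
Summing a geometric series on each side of $|w|$ gives
$$\sum_j|h_j(w)|\le2\sum_{i\ge0}17^{-i}=\frac{17}8,\qquad \sum_{j\ne k}|h_j(w_k)|\le2\sum_{i\ge1}17^{-i}=\frac18.\tag{B}$$

For $a\in\ell_\infty$ define
$$F_a(w)=\sum_ka_k\,w\,h_k(w),\qquad f_a(x)=F_a(1-x^*(x))-F_a(1)\quad(x\in B_X).$$
The series converges uniformly because $|wh_k(w)|\le t_k$. Moreover
$$|(wh_k)'|=\Big|\frac{2t_k}{w+t_k}\,h_k\Big|\le2|h_k|,$$
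so (B) gives $|F_a'|\le5\|a\|_\infty$. Thus $F_a$ extends to a Lipschitz function on the closed half-plane with $F_a(0)=0$. Also $f_a\in\mathcal{HL}_0(B_X)$ and $L(f_a)\le5\|a\|_\infty$.

*The lower bound.* The functions $C_\phi f_a$ and $F_a\circ u$ differ by a constant. By (A), the inequality $s_k\le|w_k|$, and (B),
$$L(C_\phi f_a)\ge\frac{|F_a(w_k)|}{|w_k|}=\Big|\sum_ja_jh_j(w_k)\Big|\ge\frac{|a_k|}4-\frac{\|a\|_\infty}8 .$$
Taking the supremum over $k$, we obtain
$$\tfrac18\|a\|_\infty\le L(C_\phi f_a)\le L(\phi)L(f_a)\le5L(\phi)\|a\|_\infty .$$
So $a\mapsto f_a$ is an isomorphic embedding of $\ell_\infty$, and $C_\phi$ is bounded below on its range. ∎

## 3. Proof of Theorem 1

We first note that **$K$ is compact if either $C_\phi$ or $C_\phi^\infty$ is compact.** Indeed, let $R$ be the restriction of that operator to $X^*$. Each evaluation $\delta_y$, $y\in B_Y$, has norm at most one, and $R^*\delta_y=\phi(y)\in X\subset X^{**}$. By Schauder's theorem $R^*$ is compact, so $K$ is compact.

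**$(1)\Rightarrow(2)$.** The set $K$ is compact, and a compact operator is not bounded below on any infinite-dimensional subspace.

**$(2)\Rightarrow(*)$.** This is Lemma 2.

**$(*)\Rightarrow(4)$.** By the Cauchy estimate, the unit ball of $H^\infty(B_X)$ is equicontinuous on $K$. By Arzelà–Ascoli, each sequence $(f_n)$ in it has a subsequence converging uniformly on $K$. Along it, $f_n\circ\phi$ converges uniformly on $B_Y$.

**$(4)\Rightarrow(*)$.** The set $K$ is compact. Suppose it contains a unit vector $x_0$, and choose $x^*$ with $\|x^*\|=x^*(x_0)=1$. The functions $C_\phi^\infty((x^*)^n)=(x^*\circ\phi)^n$ have supremum norm one and tend to zero pointwise. So they have no uniformly convergent subsequence, contradicting (4).

**$(*)\Rightarrow(3)$.** Here $\|\phi\|_\infty<1$, and the Schwarz lemma gives $\|\phi(y)\|\le\|\phi\|_\infty\|y\|$ on $\overline B_Y$.

**$(3)\Rightarrow(*)$ if $\dim Y<\infty$.** Since $\overline B_Y$ is compact, $K=\phi(\overline B_Y)\subset B_X$.

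**$(*)\Rightarrow(1)$ if $\dim X<\infty$.** Let $L(f_n)\le1$. The maps $df_n$ are holomorphic, bounded by one, and take values in the finite-dimensional space $X^*$. By the Cauchy estimate and Arzelà–Ascoli, a subsequence converges uniformly on $K$. Along it, the chain rule gives
$$L(C_\phi f_n-C_\phi f_m)\le L(\phi)\sup_{x\in K}\|df_n(x)-df_m(x)\|\to0 .$$
This completes the proof. ∎

### Two consequences

The first contains the finite-dimensional characterization [6, Corollary 4.15] and the equivalence from [3] mentioned above.

**Corollary 3.** *Let $\dim X<\infty$. For each of $C_\phi$ and $C_\phi^\infty$, being compact, being weakly compact, and fixing no copy of $\ell_\infty$ are all equivalent to $\|\phi\|_\infty<1$.*

*Proof.* The set $K$ is compact. If $\|\phi\|_\infty<1$, then $(*)$ holds and both operators are compact.

Otherwise Lemma 2 applies to $C_\phi$. In the notation of its proof, put $H_a=\sum a_kh_k$ and $g_a=H_a(1-x^*)$. Each $w_k$ lies in the open half-plane and in the closure of $u(B_Y)$. So (B) gives
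$$\tfrac18\|a\|_\infty\le\sup_k|H_a(w_k)|\le\|g_a\circ\phi\|_\infty\le\|g_a\|_\infty\le\tfrac{17}8\|a\|_\infty .$$
Hence $C_\phi^\infty$ also fixes a copy of $\ell_\infty$. Since $\ell_\infty$ is not reflexive, neither operator is weakly compact. ∎

The second is the general criterion of Bayart, Lemay and Petitjean [3].

**Corollary 4.** *For arbitrary $X,Y$, the operator $C_\phi$ is compact if and only if $\|\phi\|_\infty<1$ and the following set is compact:*
$$D=\overline{\Big\{\frac{\phi(y)-\phi(y')}{\|y-y'\|}:\ y\ne y'\in B_Y\Big\}}.$$

*Proof.* Suppose $C_\phi$ is compact. Then $(*)$ holds, so $\|\phi\|_\infty<1$. The quotients defining $D$ are the images, under the compact operator $R^*$, of the functionals $(\delta_y-\delta_{y'})/\|y-y'\|$. These have norm at most one, so $D$ is compact.

Conversely, the two conditions give $(*)$, because $\phi(B_Y)\subset[0,1]D$. For $\|v\|=1$ we have $d\phi(y)v\in D$. Hence
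$$L(f\circ\phi)\le\sup\{|df(x)\xi|:(x,\xi)\in K\times D\}.$$
By the Cauchy estimate, the functions $(x,\xi)\mapsto df(x)\xi$ with $L(f)\le1$ are equicontinuous on $K\times D$. They are also uniformly bounded, so Arzelà–Ascoli shows that $C_\phi$ is compact. ∎

## 4. Homomorphisms, isomorphisms and iterates

Let $G_X=\mathcal G_0(B_X)$ be the closed span of the evaluations $\delta_x$, $x\in B_X$, in $\mathcal{HL}_0(B_X)^*$. The natural pairing identifies $G_X^*$ with $\mathcal{HL}_0(B_X)$ [1]. Recall that $X$ has the *approximation property* if its identity operator can be approximated, uniformly on each compact set, by finite-rank operators.

**Theorem 5.** *Let $A:\mathcal{HL}_0(B_X)\to\mathcal{HL}_0(B_Y)$ be linear and multiplicative. Consider the statements:*

- *(a) $A=C_\phi$ for some symbol $\phi$.*
- *(b) $A=T^*$ for some bounded operator $T:G_Y\to G_X$.*
- *(c) $A$ is continuous for the topologies of uniform convergence on compact sets.*
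- *(d) $A$ is continuous for the topologies of pointwise convergence.*

*Then (a) implies (c) and (d), and each of these implies (b). If $X$ has the approximation property, all four are equivalent.*

Under the bounded approximation property this is [6, Theorem 3.12], which adapts a theorem of Carando [5] on $H^\infty$. As in [6], we recover $\phi$ from linear functionals and then pass to polynomials. Grothendieck's classical rescaling of a tensor series makes bounds on the approximating operators unnecessary.

*Proof.* Clearly (a) implies (c) and (d).

Assume (c) or (d), and fix $y\in B_Y$. Then $|Af(y)|\le C\sup_Q|f|$ for some constant $C$ and compact set $Q\subset B_X$. By the Hahn–Banach and Riesz theorems, $\delta_y\circ A=\int_Q\delta_x\,d\sigma(x)$ for a complex measure $\sigma$. This integral lies in $G_X$, since $x\mapsto\delta_x$ is norm continuous. As this holds for every $y$, the map $A$ has closed graph and is therefore bounded, and $A^*(G_Y)\subset G_X$. So (b) holds with $T=A^*|_{G_Y}$.

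Now assume (b).

*Step 1: there is a symbol $\phi$ with $Ax^*=x^*\circ\phi$ for all $x^*\in X^*$.* This step needs no hypothesis on $X$. Restricting functionals to $X^*$ sends $\delta_x$ to $x$, and hence sends $G_X$ into $X$. Let $\phi(y)\in X$ be the restriction of $T\delta_y$, so that $x^*\circ\phi=Ax^*$. Then $\phi(0)=0$ and $L(\phi)\le\|A\|$. The map $\phi$ is weakly holomorphic, hence holomorphic [8, Theorem 8.12]. For $\|x^*\|\le1$ and all $n$,
$$|x^*(\phi(y))|^n=|A((x^*)^n)(y)|\le n\|A\|.$$
Thus $\|\phi\|_\infty\le1$, and the Schwarz lemma gives $\phi(B_Y)\subset B_X$.

Suppose now that $X$ has the approximation property. Fix $y\in B_Y$ and put $\mu=T\delta_y-\delta_{\phi(y)}\in G_X$. By multiplicativity, $\mu$ annihilates all products $x_1^*\cdots x_m^*$. We must show that $\mu=0$.

*Step 2: $\mu$ annihilates every continuous $m$-homogeneous polynomial, $m\ge1$.* Let $Z$ be the completed $m$-fold projective tensor power of $X$, so that $Z^*$ is the space of bounded $m$-linear forms. For $M\in Z^*$ put $P_M(x)=M(x,\dots,x)$. The map $M\mapsto P_M$ is bounded from $Z^*$ to $\mathcal{HL}_0(B_X)$. Its adjoint sends $\delta_x$ to $x^{\otimes m}$, and hence sends $\mu$ into $Z$.

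Every element of $Z$ is an absolutely convergent series of elementary tensors. After rescaling the factors, we therefore have
$$\mu(P_M)=\sum_n\lambda_nM(x_{n1},\dots,x_{nm})\qquad(M\in Z^*),$$
where $\sum|\lambda_n|<\infty$ and $x_{ni}\to0$ as $n\to\infty$.

If $S$ is a finite-rank operator on $X$, then $P_M\circ S$ is a linear combination of products of functionals. Hence
$$\sum_n\lambda_nM(Sx_{n1},\dots,Sx_{nm})=0.$$
Let $S$ tend to the identity uniformly on the compact set $\{x_{ni}\}\cup\{0\}$. This gives $\mu(P_M)=0$.

*Step 3: $\mu=0$.* Let $f\in\mathcal{HL}_0(B_X)$ have Taylor series $\sum_{m\ge1}P_m$. For $\nu\in G_X$ and $|\zeta|\le1$ put $\Phi_\nu(\zeta)=\nu(f(\zeta\,\cdot))$. Then $|\Phi_\nu|\le\|\nu\|L(f)$.

If $\nu$ is a finite combination of evaluations, then $\Phi_\nu$ belongs to the disc algebra and has Taylor series $\sum_{m\ge1}\nu(P_m)\zeta^m$. By uniform approximation, the same holds for every $\nu\in G_X$. Step 2 now gives $\Phi_\mu=0$, so $\mu(f)=\Phi_\mu(1)=0$. Hence $A=C_\phi$. ∎

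The next theorem is [6, Corollary 3.16] without the assumption that $Y$ has the bounded approximation property.

**Theorem 6.** *For arbitrary $X,Y$ and a symbol $\phi$, the following are equivalent:*

- *(i) $C_\phi$ is a surjective isometry.*
- *(ii) $C_\phi$ is invertible.*
- *(iii) $\phi:B_Y\to B_X$ is a bijection whose inverse is a symbol.*
- *(iv) $\phi$ is the restriction of a surjective linear isometry $Y\to X$.*

*Proof.* The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) are clear. The implication (iii)$\Rightarrow$(iv) is Cartan's classical theorem: a biholomorphic map between open unit balls of Banach spaces that fixes $0$ is the restriction of a surjective linear isometry (see [7]).

Assume (ii), and write $C_\phi=T^*$. Then $T$ is invertible, so the multiplicative map $C_\phi^{-1}=(T^{-1})^*$ satisfies (b). Step 1 gives a symbol $\psi:B_X\to B_Y$ with $y^*\circ\psi=C_\phi^{-1}y^*$ for all $y^*\in Y^*$. Applying $C_\phi$ gives $y^*\circ\psi\circ\phi=y^*$, so $\psi\circ\phi=\mathrm{id}$. Hence $C_\phi(x^*\circ\phi\circ\psi)=C_\phi x^*$ for all $x^*\in X^*$. Since $C_\phi$ is injective, $\phi\circ\psi=\mathrm{id}$. This proves (iii). ∎

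Finally, we recover [6, Theorem 5.3] and the nontrivial implication of [6, Theorem 5.5].

**Theorem 7.** *Let $\phi:B_X\to B_X$ be a symbol with iterates $\phi^{(n)}$. If $r=\|\phi^{(m)}\|_\infty<1$ for some $m\ge1$, then $\|C_\phi^n\|\le L(\phi^{(n)})\to0$.*

*Proof.* For $n\ge m$, the Schwarz lemma gives $\|\phi^{(n)}\|_\infty\le r^{\lfloor n/m\rfloor}$. The Cauchy estimate for $\phi^{(n)}$ on $r\overline B_X$ then gives
$$L(\phi^{(n)}\circ\phi^{(m)})\le\frac{r^{\lfloor n/m\rfloor}}{1-r}\,L(\phi^{(m)})\to0 .\qquad∎$$
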